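# A short proof of the pure projective tilting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzoni, Herzog, Příhoda, Šaroch and Trlifaj proved that the heart associated with a 1-tilting module is a Grothendieck category if and only if the module is pure projective, and gave several further equivalent conditions. We prove their theorem in full from textbook facts. The central equivalence takes three short arguments. We also give short proofs of their theorem on commutative rings and of their noetherian counterexample to Saorín's question.

## 1. The theorem and previous proofs

Let $R$ be a ring; modules are right modules. We write $\operatorname{Add}T$ for the class of direct summands, and $\operatorname{Gen}T$ for the class of quotients, of direct sums of copies of $T$. A module $T$ is *1-tilting* if:

- **(T1)** $\operatorname{pd}T\le 1$;
- **(T2)** $\operatorname{Ext}^1(T,T^{(\Lambda)})=0$ for every set $\Lambda$;
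- **(T3)** there is an exact sequence $0\to R\to T_0\to T_1\to 0$ with $T_0,T_1\in\operatorname{Add}T$.

The symbol $\perp$ refers to $\operatorname{Ext}^1$. Conditions (T1) and (T2) give $\operatorname{Gen}T\subseteq T^\perp$, and (T3) gives the reverse inclusion. Hence
$$\mathcal T=\operatorname{Gen}T=T^\perp,\qquad \mathcal F=\{M:\operatorname{Hom}(T,M)=0\}$$
form a torsion pair. Write $tM$ for the torsion submodule of $M$. The Happel–Reiten–Smalø *heart* is
$$\mathcal H=\{X\in D(R): H^{-1}X\in\mathcal F,\ H^0X\in\mathcal T,\ H^nX=0\text{ for }n\ne-1,0\}.$$
Two 1-tilting modules are *equivalent* if they have the same class $\mathcal T$.

A module is *pure projective* if it is a summand of a direct sum of finitely presented modules. The class $\mathcal T$ has *enough pure projectives* if each of its members is a pure quotient of a pure projective module in $\mathcal T$.

A *$\mathcal T$-preenvelope* of $A$ is a map $A\to P$, with $P\in\mathcal T$, through which every map from $A$ to a module in $\mathcal T$ factors. It is *special* if it is injective with cokernel in ${}^\perp\mathcal T$, and *pure projective* if $P$ is.

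A class is *definable* if it is closed under products, direct limits and pure submodules. It is *finitely axiomatizable* if it consists of the modules satisfying one first-order sentence.

**Theorem** ([BHPST, Theorems 1.4 and 2.4, Corollary 2.5]). *For a 1-tilting module $T$ over any ring, the following are equivalent.*

1. *$T$ is pure projective.*
2. *$\mathcal H$ is a Grothendieck category.*
3. *$\mathcal F$ is closed under direct limits.*
4. *Every finitely presented module has a pure projective special $\mathcal T$-preenvelope.*
5. *$\mathcal T$ has enough pure projectives.*
6. *The radical $t$ is defined by a positive primitive formula.*
7. *$\mathcal T$ and $\mathcal F$ are finitely axiomatizable.*
8. *$\mathcal T$ and $\mathcal F$ are definable.*
9. *Every finitely presented module in ${}^\perp\mathcal T$ has a pure projective special $\mathcal T$-preenvelope in $\operatorname{Add}T$.*
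10. *$R$ has a pure projective special $\mathcal T$-preenvelope.*
11. *Every module in $\mathcal T\cap{}^\perp\mathcal T$ is pure projective.*
12. *$T$ is equivalent to a countably presented pure projective 1-tilting module.*

*If $R$ is right noetherian, these conditions hold if and only if $\mathcal X=\mathcal T\cap\operatorname{mod}R$ is covariantly finite in $\operatorname{mod}R$ and $\mathcal T=\varinjlim\mathcal X$.*

### Previous proofs

The proof in [BHPST] quotes (2)⇔(3) from Parra and Saorín [PS1, PS2]. To pass from (3) to (1), it invokes the Bazzoni–Herbera finite type theorem [BH] and the theory of coherent functors [CB]. The other conditions use approximation theorems of Herzog–Rothmaler [HR] and Rada–Saorín [RS], and Kaplansky's decomposition theorem.

The other proofs I know treat parts of the theorem in greater generality.

- Bazzoni [B] proves (1)⇔(2) for $n$-tilting modules. She uses model structures, the Gabriel–Popescu theorem and the definability of tilting classes.
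- Angeleri Hügel, Marks and Vitória [AMV] prove an analogue for silting objects. They use purity in triangulated categories, Brown representability and localization of functor categories.
- Parra and Saorín [PS3] reprove (2)⇒(3) for arbitrary torsion pairs. They use the Positselski–Šťovíček characterization of exact direct limits.

### What is new

The contribution is the direct proof of (3)⇒(1)⇒(2)⇒(3) in Section 3. None of the results just listed is used anywhere below. In particular, we prove the tilting case of the Parra–Saorín theorem along the way.

Beyond elementary module theory and homological algebra, the proof of the Theorem uses three standard facts.

- $\mathcal H$ is abelian, and its short exact sequences are the triangles of $D(R)$ with terms in $\mathcal H$ [BBD, HRS].
- A cocomplete abelian category has exact direct limits if and only if
$$Y\cap\sum X_i=\sum(Y\cap X_i)\tag{AB5}$$
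for every subobject $Y$ and every directed family of subobjects $X_i$ of any object [St, Proposition V.1.1].
- An ultraproduct of models of a sentence is a model of that sentence (Łoś). This is needed only for condition (7).

The idea of splitting a sequence after passing to torsion submodules comes from [BHPST, Corollary 1.6]. There, exactness of the new sequence is deduced from coherence of $t$. Here we construct the sequence directly, so coherence is not needed. The observations in Section 2 are known (for Lemma 2, compare [PS1]), and we include their proofs.

## 2. Two observations

**Lemma 1.** *Let $(M_i)$ be a direct system of modules. The kernel $K$ of $\bigoplus M_i\to\varinjlim M_i$ is a directed union of direct summands $K_j$ of $\bigoplus M_i$.*

*Proof.* Take $K_j=\ker(\bigoplus_{i\le j}M_i\to M_j)$. These submodules increase with $j$, their union is $K$, and $\bigoplus_{i\le j}M_i=K_j\oplus M_j$. ∎

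**Lemma 2.** *The category $\mathcal H$ is cocomplete, and $T$ is a projective generator of it. The functor $\operatorname{Mod}R\to\mathcal H$, $M\mapsto(M/tM)[1]$, preserves direct limits.*

*Proof.* Both $\mathcal T$ and $\mathcal F$ are closed under direct sums. So $\mathcal H$ is closed under direct sums in $D(R)$, and is cocomplete.

For $X\in\mathcal H$, the triangle $(H^{-1}X)[1]\to X\to H^0X\to$ and (T1) give $\operatorname{Hom}(T,X[n])=0$ for all $n\ne0$. The case $n=1$ shows that $T$ is projective in $\mathcal H$. If also $\operatorname{Hom}(T,X)=0$, then (T3) gives $H^nX=\operatorname{Hom}(R,X[n])=0$ for all $n$, so $X=0$. Hence the projective object $T$ is a generator.

Finally, the functor is a left adjoint, because for $X\in\mathcal H$
$$\operatorname{Hom}((M/tM)[1],X)=\operatorname{Hom}_R(M/tM,H^{-1}X)=\operatorname{Hom}_R(M,H^{-1}X).\qquad∎$$

## 3. The central equivalence

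**(3)⇒(1).** Write $T=\varinjlim A_i$ with each $A_i$ finitely presented. The module $\varinjlim A_i/tA_i$ is a quotient of $T$ and lies in $\mathcal F$, so it is zero. Thus $T=\varinjlim tA_i$.

By Lemma 1, the kernel of the surjection $\bigoplus tA_i\to T$ is a sum of torsion submodules. It therefore lies in $\mathcal T=T^\perp$, and the surjection has a section. This is also a section of $\bigoplus A_i\to T$. ∎

**(1)⇒(2).** Call an endomorphism of $T$ *finite* if its image lies in a finitely generated submodule. We first show:

$$\text{there is a split epimorphism }(s_\lambda):T^{(\Lambda)}\to T\text{ with every }s_\lambda\text{ finite.}\tag{$*$}$$

Let $\pi:\bigoplus_{\lambda\in\Lambda} A_\lambda\to T$ have a section $\sigma$, with each $A_\lambda$ finitely presented. Let $p_\lambda$ be the projection onto a finite subsum containing $\sigma\pi(A_\lambda)$. Then $s_\lambda=\pi p_\lambda\sigma$ is finite and is the identity on $\pi(A_\lambda)$. So $\pi$ factors through $(s_\lambda)$, which proves $(*)$.

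By Lemma 2 it remains to check (AB5) for subobjects $Y,X_i$ of $X\in\mathcal H$. Put $Z=\sum(Y\cap X_i)$, and let $f:T\to X$ factor through $Y\cap\sum X_i$. As $T$ is a generator, it suffices to show that $f$ factors through $Z$.

Choose epimorphisms $P_i\to X_i$, where each $P_i$ is a direct sum of copies of $T$. By projectivity, $f$ lifts to $g:T\to\bigoplus P_i$, which is an ordinary module homomorphism. Each $gs_\lambda$ lands in a finite subsum. By directedness, $fs_\lambda$ factors through some $X_i$, hence through $Y\cap X_i\subseteq Z$. By $(*)$, $f$ factors through $Z$. ∎

**(2)⇒(3).** Let $F=\varinjlim F_i$ with $F_i\in\mathcal F$. Put $S=\bigoplus F_i$, and write the kernel of $S\to F$ as $K=\bigcup K_j$ as in Lemma 1. The modules $S$, $K$ and $K_j$ lie in $\mathcal F$.

By Lemma 2, $K[1]\to S[1]$ is the direct limit in $\mathcal H$ of the split monomorphisms $K_j[1]\to S[1]$. By (2), it is a monomorphism. So the last map in the exact sequence
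$$0=\operatorname{Hom}(T,S)\to\operatorname{Hom}(T,F)\to\operatorname{Hom}(T,K[1])\to\operatorname{Hom}(T,S[1])$$
is injective. Hence $\operatorname{Hom}(T,F)=0$. ∎

## 4. The remaining conditions

We regard $R$ as a submodule of $T_0$. The construction in (1)⇒(4) and the first step of (1)⇒(12) follow [BHPST].

**(1)⇒(4).** Let $A=R^n/H$ with $H$ finitely generated, and put $T_A=T_0^n/H\in\mathcal T$. The exact sequence $0\to A\to T_A\to T_1^n\to0$ shows that $A\to T_A$ is a special $\mathcal T$-preenvelope.

Write $T_0^n\oplus C=\bigoplus B_\mu$ with each $B_\mu$ finitely presented. Since $H$ lies in a finite subsum, $T_A\oplus C=(\bigoplus B_\mu)/H$ is again a direct sum of finitely presented modules.

**(4)⇒(5).** Write $M\in\mathcal T$ as a direct limit of finitely presented modules $A_i$, and take pure projective preenvelopes $A_i\to P_i$. The pure epimorphism $\bigoplus A_i\to M$ factors through a map $\bigoplus P_i\to M$, which is therefore a pure epimorphism too.

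**(5)⇒(6) and (10)⇒(6).** In either case there is a pure projective $\mathcal T$-preenvelope $R\to P$, $1\mapsto e$. Under (5), obtain it by lifting $R\to T_0$ along an epimorphism $P\to T_0$ with $P\in\mathcal T$ pure projective.

Embed $P$ as a summand in a direct sum of finitely presented modules, and let $A$ be a finite subsum containing $e$. The inclusions and projections give maps
$$P\xrightarrow{\,u\,}A\xrightarrow{\,v\,}P,\qquad vu(e)=e.\tag{$**$}$$
Put $a=u(e)\in tA$. Then, for every module $M$,
$$tM=\{f(a): f\in\operatorname{Hom}(A,M)\}.$$
The inclusion $\supseteq$ holds because $a\in tA$. Conversely, each $x\in tM$ has the form $g(e)=gv(a)$ for some $g:P\to tM$.

Present $A$ by generators $a,a_1,\dots,a_n$ and a finite system $\theta$ of linear equations. The displayed equality says that $t$ is defined by the positive primitive formula $\tau(x)=\exists\bar y\,\theta(x,\bar y)$.

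**(6)⇒(7) and (6)⇒(8).** If $\tau$ defines $t$, then $\forall x\,\tau(x)$ axiomatizes $\mathcal T$ and $\forall x\,(\tau(x)\to x=0)$ axiomatizes $\mathcal F$. Solution sets of positive primitive formulas commute with products, direct limits and restriction to pure submodules. So both classes are definable.

**(7)⇒(3) and (8)⇒(3).** The second implication is trivial. For the first, let $(F_i,f_{ji})$ be a direct system in $\mathcal F$. Choose an ultrafilter on the index set containing every set $\{j:j\ge i\}$. Sending $x\in F_i$ to the class of $(f_{ji}x)_{j\ge i}$ embeds $\varinjlim F_i$ in the ultraproduct of the $F_i$. The ultraproduct lies in $\mathcal F$ by Łoś's theorem, and $\mathcal F$ is closed under submodules.

**(4)⇒(9)⇒(10), (1)⇔(11) and (12)⇒(1).** These follow at once from the standard equality $\mathcal T\cap{}^\perp\mathcal T=\operatorname{Add}T$, since ${}^\perp\mathcal T$ contains $R$ and is closed under extensions.

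In that equality, $\supseteq$ is clear. For $M\in\mathcal T$, the canonical epimorphism $T^{(\operatorname{Hom}(T,M))}\to M$ remains surjective under $\operatorname{Hom}(T,-)$. By (T2), its kernel lies in $T^\perp=\mathcal T$. So it splits if $M\in{}^\perp\mathcal T$.

**(1)⇒(12).** Let $U_0$ be any summand of $T_0$ containing $R$. Then $U_0/R$ is a summand of $T_1$. Thus $U=U_0\oplus U_0/R$ lies in $\operatorname{Add}T$, is pure projective, and satisfies (T1)–(T3). It is equivalent to $T$, since $\operatorname{Gen}U\subseteq\mathcal T\subseteq U^\perp=\operatorname{Gen}U$.

It remains to choose $U_0$ countably presented. Write $T_0$ as the image of an idempotent endomorphism $\varepsilon$ of a direct sum of finitely presented modules. Choose finite subsums $B_0\subseteq B_1\subseteq\cdots$ with $R\subseteq B_0$ and $\varepsilon B_n\subseteq B_{n+1}$. Their union $B$ is an $\varepsilon$-invariant countable subsum. Then $U_0=\varepsilon B$ contains $R$ and is a summand of $B$. So it is countably presented and is a summand of $T_0$.

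**The noetherian statement.** Assume (1)–(12). The first paragraph of (3)⇒(1) applies to any $M\in\mathcal T$ and gives $M=\varinjlim tA_i$. As $R$ is right noetherian, $tA_i\in\mathcal X$. Hence $\mathcal T=\varinjlim\mathcal X$. For finitely presented $A$, the preenvelope $A\to T_A$ then factors through a module in $\mathcal X$, which yields an $\mathcal X$-preenvelope of $A$. Thus $\mathcal X$ is covariantly finite.

Conversely, if $\mathcal T=\varinjlim\mathcal X$, the pure epimorphisms $\bigoplus X_i\to\varinjlim X_i$ give (5).

This completes the proof of the Theorem. ∎

## 5. Saorín's question

A 1-tilting module is *classical* if it is equivalent to a finitely presented one. Saorín asked whether $\mathcal H$ must be a module category whenever it is Grothendieck; in module terms, whether pure projective 1-tilting modules are classical. We give short proofs of the two principal answers in [BHPST].

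### Commutative rings

The original proof of the next result uses the finite type theorem, henselization, the Krull–Schmidt property of henselian rings, and Raynaud–Gruson descent of projectivity. We need only the determinant trick and Nakayama's lemma.

**Proposition 3** ([BHPST, Theorem 3.7]). *Over a commutative ring, every pure projective 1-tilting module $T$ is projective.*

*Proof.* Take $P,e,A,u,v$ as in $(**)$, and put $a=u(e)$. Some map $P\to T_0$ sends $e=v(a)$ to $1$, so $a$ has zero annihilator.

Suppose that $T=T\mathfrak m$ for a maximal ideal $\mathfrak m$. Then $P=P\mathfrak m$. So the endomorphism $h=uv$ of the finitely generated module $A$ satisfies $h(A)\subseteq A\mathfrak m$ and $h(a)=a$. The determinant trick [AM, Proposition 2.4] gives
$$h^n+c_1h^{n-1}+\dots+c_n=0\quad\text{with all } c_j\in\mathfrak m.$$
Evaluating at $a$ gives $1+c_1+\dots+c_n=0$, which is absurd. Hence $T/T\mathfrak m\neq0$, and so $R/\mathfrak m\in\operatorname{Gen}T=T^\perp$ for every $\mathfrak m$.

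By (T1) and Eilenberg's trick, there is an exact sequence $0\to L_1\to L_0\to T\to0$ with $L_0,L_1$ free. Let $L\subseteq L_1$ be spanned by finitely many elements of a fixed basis. Let $L'$ be a finitely generated free summand of $L_0$ containing $L$.

Every map $L\to R/\mathfrak m$ extends to $L_1$, and then to $L_0$ because $R/\mathfrak m\in T^\perp$. So $\operatorname{Hom}(L',R)\to\operatorname{Hom}(L,R)$ is surjective modulo every maximal ideal. By Nakayama's lemma it is surjective. Thus $L$ is a summand of $L'$, and $L_0/L$ is projective.

It follows that $T=\varinjlim L_0/L$ is flat. So $L_0\to T$ is a pure epimorphism, and it splits because $T$ is pure projective. ∎

### The noetherian counterexample

We use the module constructed in [BHPST, §4], following Whitehead [W]. Its pure projectivity is immediate from the Theorem, so Whitehead's splitting maps are not needed.

**Proposition 4.** *Let $I=Ri_1+\dots+Ri_k$ be an idempotent two-sided ideal such that $Ir=0$ implies $r=0$. Then there is a pure projective 1-tilting module $T$ with $\mathcal T=\{M:MI=M\}$. Suppose further that:*

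- *(a) finitely generated projective modules are stably free;*
- *(b) an epimorphism $(R/I)^m\to(R/I)^n$ exists only if $m\ge n$;*
- *(c) a monomorphism $R^m\to R^n$ exists only if $m\le n$.*

*Then $T$ is neither classical nor a direct sum of finitely presented modules, and the Grothendieck category $\mathcal H$ is not equivalent to the category of modules over a ring.*

Hypotheses (2) and (3) of [BHPST, Theorem 4.3] imply (b) and (c) by base change, so the proposition contains that theorem.

*Proof.* The map $c:R\to R^k$, $r\mapsto(i_1r,\dots,i_kr)$, is injective. Its cokernel $N$ has $\operatorname{pd}N\le1$ and $\operatorname{Ext}^1(N,M)\cong M/MI$. Put
$$P=\varinjlim\,(R\to R^k\to R^{k^2}\to\cdots),\qquad T=P\oplus P/R,$$
where each arrow is a direct sum of copies of $c$. Then $T=TI$.

Both $P$ and $P/R$ are unions of countable chains, starting at $0$, whose factors are finite sums of copies of $R$ and $N$. Eklof's lemma [GT, Lemma 6.2] says that $\operatorname{Ext}^j(-,M)$, for $j\geq1$, vanishes on such a union if it vanishes on the factors. Thus $\operatorname{pd}T\le1$ and
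$$\operatorname{Gen}T\subseteq\{M:MI=M\}\subseteq T^\perp.$$
So (T1)–(T3) hold and the three classes coincide. Since $I^2=I$, we have $\mathcal F=\{M:MI=0\}$. This class is closed under direct limits, so $T$ is pure projective and $\mathcal H$ is Grothendieck.

Now assume (a)–(c). We claim that $R$ embeds in no finitely presented $M\in\operatorname{Add}T$. By (a), such an $M$ has a resolution $0\to R^m\to R^n\to M\to0$. Since $M=MI$, (b) gives $m\ge n$. The preimage in $R^n$ of a copy of $R$ in $M$ would be isomorphic to $R^{m+1}$, contradicting (c).

By (T3) and the claim, $T$ is not a summand of a direct sum of finitely presented modules from $\operatorname{Add}T$. So it is neither classical nor a direct sum of finitely presented modules.

If $\mathcal H$ were a module category, it would have a small projective generator $U$. By Lemma 2, $U$ is a module with $\operatorname{Add}U=\operatorname{Add}T$. Apply $(*)$ to $U$. By smallness, the section $U\to U^{(\Lambda)}$ lands in a finite subsum, so $U$ is finitely generated. Being pure projective, $U$ is finitely presented. This contradicts the previous paragraph. ∎

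As in [BHPST], take $R=U(\mathfrak{sl}_2(\mathbb C))$ and let $I$ be the augmentation ideal. It is idempotent because $\mathfrak{sl}_2$ is perfect. As $R$ is a noetherian domain, the other conditions on $I$ and condition (c) hold. Condition (b) holds because $R/I=\mathbb C$, and (a) is [MR, Corollary 12.3.3]. So Saorín's question has a negative answer over this ring.
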